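\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{indentfirst}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}

\title{A Local Limit Theorem for spanning structures\\ in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{local limit theorem} (LLT) of de Moivre and Laplace states that a binomial random variable $X_n$ with mean $\mu_n$ and variance $\sigma_n^2\to\infty$ satisfies
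$$\Pr[X_n=x]=\frac{1}{\sqrt{2\pi}\,\sigma_n}\exp\left(-\frac{(x-\mu_n)^2}{2\sigma_n^2}\right)+o\left(\frac1{\sigma_n}\right)$$
uniformly over the integers $x$.

We prove the same formula for two spanning structures in the dense random $k$-uniform hypergraph: perfect matchings for $k\ge3$, and loose Hamilton cycles for $k\ge4$. In both cases $\sigma_n=n^{\Theta(n)}$. The main new ingredient is a super-exponential bound on the characteristic function of the permanent of a random three-dimensional array. We also prove the law of the iterated logarithm for loose Hamilton cycles when $k=3$, a case left open by Ferber, Montealegre and Vu.
\end{abstract}

\section{Introduction}

Let $X_n$ be a sequence of integer valued random variables with means $\mu_n$ and variances $\sigma_n^2$. A central limit theorem (CLT) for $X_n$ determines the probability of an interval whose length is comparable to $\sigma_n$. A \emph{local limit theorem} (LLT) determines the probability of a single point. It asserts that
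$$\sup_{x\in\mathbb Z}\left|\sigma_n\Pr[X_n=x]-\mathcal N\left(\frac{x-\mu_n}{\sigma_n}\right)\right|\longrightarrow0,\qquad\text{where }\mathcal N(y):=\frac{1}{\sqrt{2\pi}}\exp(-y^2/2).$$
For binomial variables this goes back to de Moivre and Laplace. It is much stronger than the CLT, since it excludes gaps and arithmetic patterns in the values of $X_n$ at every scale between $1$ and $\sigma_n$.

Fix $p\in(0,1)$, and let $H^k(n,p)$ be the random hypergraph on $[n]$ in which each $k$-set is an edge with probability $p$, independently. For $k=2$ this is $G(n,p)$. The CLT for the number of copies of a fixed graph in $G(n,p)$ is classical \cite{Rucinski}. The LLT was proved much later, by Gilmer and Kopparty \cite{GK} for triangles, by Berkowitz \cite{Berkowitz} for cliques, and by Sah and Sawhney \cite{SS} in the following form.

\begin{theorem}[\cite{SS}]
Let $F$ be a fixed connected graph with at least one edge. The number of copies of $F$ in $G(n,p)$ satisfies the LLT.
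\end{theorem}

See \cite{SSZ,CHZ} for joint and sparse versions. In all these results the count is a polynomial of bounded degree in the edges, and $\sigma_n$ is polynomial in $n$.

Less is known about spanning structures. Janson \cite{Janson} proved that the numbers of perfect matchings and Hamilton cycles in $G(n,p)$ are asymptotically log-normal. In a $k$-uniform hypergraph, a \emph{perfect matching} is a set of $n/k$ disjoint edges. A \emph{loose Hamilton cycle} is a set of $n/(k-1)$ edges which can be ordered cyclically so that consecutive edges share exactly one vertex and all other pairs are disjoint. We always assume the relevant divisibility condition. Ferber, Montealegre and Vu \cite{FMV} found that in hypergraphs the count itself is normal.

\begin{theorem}[\cite{FMV}]
For $k\ge3$, the number of loose Hamilton cycles in $H^k(n,p)$ satisfies the CLT. For $k\ge4$, it also satisfies the law of the iterated logarithm.
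\end{theorem}

Our main result shows that the gaussian law remains valid down to individual integers. To our knowledge it is the first LLT for the number of spanning structures in a random graph or hypergraph.

\begin{theorem}\label{main}
Fix $p\in(0,1)$. Let $X_n$ be the number of perfect matchings in $H^k(n,p)$ with $k\ge3$, or the number of loose Hamilton cycles in $H^k(n,p)$ with $k\ge4$. Then $X_n$ satisfies the LLT, namely
$$\sup_{x\in\mathbb Z}\left|\sigma_n\Pr[X_n=x]-\mathcal N\left(\frac{x-\mu_n}{\sigma_n}\right)\right|=O\left(n^{1-k/2}\log^{32}n\right).$$
\end{theorem}

Here $X_n$ has degree $\Theta(n)$ and $\sigma_n=n^{\Theta(n)}$. In particular, the largest point probability is $(1+o(1))/(\sqrt{2\pi}\sigma_n)$, and every integer within $O(\sigma_n)$ of the mean occurs as the count in some hypergraph on $[n]$. The count also has the arithmetic of a random integer of its size.

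\begin{corollary}\label{arith}
Let $X_n$ be as in Theorem \ref{main}.
\begin{enumerate}[$(a)$]
\item Uniformly in $1\le q\le\sigma_n/\log^{17}n$ and $a\in\mathbb Z$, we have $\Pr[X_n\equiv a \bmod q]=(1+o(1))/q$.
\item $\Pr[X_n\text{ is prime}]=(1+o(1))/\log\mu_n$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{main} is false for graphs. When $k=2$, a given vertex is isolated with probability $(1-p)^{n-1}$, so $\Pr[X_n=0]$ is far larger than $1/\sigma_n$.
\end{remark}

The closest earlier work on point probabilities concerns the permanent of a random matrix, which counts perfect matchings in a bipartite graph. Tao and Vu \cite{TV} proved a polynomial upper bound, and Hunter, Kwan and Sauermann \cite{HKS1} an exponential one. For sign matrices, Vu \cite{Vu} conjectures that the permanent vanishes with super-exponentially small probability. Over finite fields of odd order, after progress in \cite{HKS2}, Sun, Yang and Zeng \cite{SYZ} proved that the permanent is asymptotically uniform, and Khodabandeh and Shinkar \cite{KS} obtained an exponentially small error.

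Exponential estimates do not suffice for Theorem \ref{main}, because they have to be compared with $1/\sigma_n=\exp(-\Theta(n\log n))$. Our key ingredient, Lemma \ref{key}, bounds the characteristic function of the permanent of a random $m\times m\times m$ array by $\exp(-cm^{6/5})$. To prove it, we locate inside the array a structure which turns the permanent into the trace of a product of three independent random matrices. This handles the high frequencies. The middle frequencies need a different argument, in which the restrictions on how edges may overlap produce a long product of random matrices.

Our moment estimates also settle the case $k=3$ of the law of the iterated logarithm (LIL), which was posed as an open problem in \cite{FMV}. As in that paper, the hypergraphs are coupled by restricting one random hypergraph on $\mathbb N$ to $[n]$.

\begin{theorem}\label{lil}
The number $X_n$ of loose Hamilton cycles in $H^3(n,p)$, for even $n$, satisfies the LIL, namely
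$$\Pr\left[\limsup_{n\to\infty}\frac{X_n-\mu_n}{\sigma_n\sqrt{2\log\log n}}=1\right]=1.$$
\end{theorem}

We end with some limitations. The proof of Theorem \ref{main} uses the fact that a $(k-2)$-set lies in at most one edge of the structure being counted. This fails for loose cycles with $k=3$ and for tight cycles, and we do not prove the LLT in those cases. We also do not treat densities $p$ tending to zero.

\vskip2mm

\noindent{\bf Notation.} We take $n$ large whenever necessary. The letters $c,C$ denote positive constants which depend only on $k$ and $p$ and may change from line to line. The same applies to implicit constants, and $f\asymp g$ means $f=\Theta(g)$.
\begin{itemize}
\item $\ee(x):=\exp(2\pi ix)$, and $\|x\|$ is the distance from $x$ to the nearest integer. We write $|z|_2$ for the euclidean norm of a vector, $\|Y\|_q:=(\E|Y|^q)^{1/q}$, and $(a)_b:=a(a-1)\cdots(a-b+1)$.
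\item $\xi_e$ is the indicator of the edge $e$. We put $\chi_e:=(\xi_e-p)/\sqrt{p(1-p)}$ and $\chi_S:=\prod_{e\in S}\chi_e$. Thus $\xi_e=p(1+\tau\chi_e)$, where $\tau:=\sqrt{(1-p)/p}$.
\item $\mathcal H$ is the set of all perfect matchings, or of all loose Hamilton cycles, in the complete $k$-uniform hypergraph on $[n]$. Each of its members has $m$ edges. We drop the index from $X_n,\mu_n,\sigma_n$ and put $X^*:=(X-\mu)/\sigma$.
\item For a set of edges $P$, we let $N(P)$ be the number of $H\in\mathcal H$ containing $P$, and we put $X_P:=\sum_{H\supseteq P}\prod_{e\in H\setminus P}\xi_e$.
\item For $0\le d<m$, a \emph{piece} of size $d$ is a matching with $d$ edges in the matching case, and a loose path with $d$ edges in the cycle case. For such a piece we put $N_d:=N(P)$ and $\mu_d:=\E X_P=p^{m-d}N_d$. We also set $N_m=\mu_m=1$. In the proofs, $\mu$ with a subscript always has this meaning.
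\item $h:=\lceil\log^8n\rceil$.
\end{itemize}

{\bf Organization of the paper.} Section \ref{sec:tools} presents the tools. Section \ref{sec:main} contains the proof of Theorem \ref{main}, divided according to the frequency. Corollary \ref{arith} and Theorem \ref{lil} are proved in Sections \ref{sec:arith} and \ref{sec:lil}. Section \ref{sec:key} proves the estimate for three-dimensional permanents. Routine calculations are in the Appendix.

\section{Tools}\label{sec:tools}

We begin with a form of the hypercontractive inequality. It follows from the General Hypercontractivity Theorem in \cite[Chapter 10]{OD}.

\begin{theorem}\label{hyper}
For real coefficients $a_S$ and $q\ge2$,
$$\Big\|\sum_Sa_S\chi_S\Big\|_q^2\le\sum_S\left(\frac{q}{\min\{p,1-p\}}\right)^{|S|}a_S^2.$$
\end{theorem}

We apply it to the expansion
\begin{equation}\label{expansion}
X_P=p^{m-|P|}\sum_{S:\,S\cap P=\emptyset}\tau^{|S|}N(P\cup S)\chi_S.
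\end{equation}
The next three lemmas are proved in the Appendix. They hold for both structures and all $k\ge3$.

\begin{lemma}\label{count}
Let $P$ be a piece of size $d<m$. Then $N_d/N_{d+1}\asymp(m-d)^{k-1}$. Moreover, for every set $S$ of $r$ edges not in $P$,
$$N(P\cup S)\le N_d\left(C(m-d)^{1-k}\right)^r.$$
\end{lemma}

\begin{lemma}\label{moments}
\begin{enumerate}[$(a)$]
\item We have $\sigma\asymp\mu n^{1-k/2}\asymp\mu_1n^{k/2}$. If $Z:=\binom nk^{-1/2}\sum_e\chi_e$, then $\|X^*-Z\|_q=O_q(n^{1-k/2})$ for every fixed $q\ge2$.
\item If $P$ is a piece of size $d\le m-2$, then for all $y>0$,
$$\Pr[X_P\ge y\mu_d]\le(C/y)^{m-d},\qquad\Pr[X_P\le\mu_d/2]\le C\exp\left(-c(m-d)^{k-2}\right).$$
\end{enumerate}
\end{lemma}

The following way of removing a small term from a characteristic function is due to Berkowitz \cite{Berkowitz}; see also \cite{SS}. We call a real polynomial $R=\sum_{S\neq\emptyset}a_S\chi_S$ \emph{negligible} if $\sum_{|S|=r}a_S^2\le n^{-r/4}$ for every $r\ge1$.

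\begin{lemma}\label{taylor}
If $R$ is negligible and $g$ is any real function of the edges, then
$$|\E\,\ee(g+R)|\le\exp(-h)+\exp(h^3)\max_{|T|\le h^2}\left|\E[\ee(g)\chi_T]\right|.$$
\end{lemma}

We will replace Bernoulli variables by variables whose characteristic function is positive.

\begin{definition}
Let $0<\gamma\le1/4$. A random variable is \emph{$\gamma$-lazy} if it takes each of the values $\pm1$ with probability $\gamma/2$ and is $0$ otherwise. When $\gamma$ is not specified, it equals $p(1-p)/20$.
\end{definition}

The characteristic function $\phi(x)=1-2\gamma\sin^2(\pi x)$ of a $\gamma$-lazy variable satisfies
\begin{equation}\label{phi}
\exp(-4\pi^2\gamma\|x\|^2)\le\phi(x)\le\exp(-8\gamma\|x\|^2).
\end{equation}

Let $f$ be a real polynomial in independent random variables, and fix $d\ge1$ disjoint sets of variables, called \emph{blocks}. We say that $f$ is \emph{affine in the blocks} if it has degree at most one in each block. Its \emph{top part} $f^{\rm top}$ is then the sum of the terms which involve every block. We call $f$ \emph{multilinear} if $f=f^{\rm top}$ and every variable lies in a block. The next lemma combines the comparison with lazy variables from \cite{Halasz,KKS} with monotonicity properties of multilinear forms which are familiar over finite fields \cite{Lovett,KS}.

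\begin{lemma}\label{lazy}
Let $f$ be affine in the blocks.
\begin{enumerate}[$(a)$]
\item Suppose that the variables in the blocks are Bernoulli with mean $p$. In block $i$, choose vectors with entries in $\{0,\pm1\}$ and with disjoint supports of size at most $4$. Let $\zeta_i$ be their linear combination with independent lazy coefficients. Then
$$|\E\,\ee(f)|\le\E\,\ee\left(f^{\rm top}(\zeta_1,\dots,\zeta_d)\right),$$
where the variables outside the blocks keep their distribution.
\item If the variables in the blocks are lazy, then $|\E\,\ee(f)|\le\E\,\ee(f^{\rm top})$.
\item If $f$ is multilinear in lazy variables, then $\E\,\ee(f)\in[0,1]$, and this number does not decrease when some of the variables are replaced by zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\langle u,x\rangle+g$, where $x$ is the first block and $u,g$ depend only on the other variables. We have $|1-p+p\,\ee(y)|\le\exp(-8p(1-p)\|y\|^2)$. Each chosen vector $v$ satisfies $\|\langle u,v\rangle\|^2\le4\sum_{j:\,v_j\ne0}\|u_j\|^2$. Hence, by \eqref{phi},
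$$|\E_x\,\ee(f)|\le\prod_v\exp\left(-2p(1-p)\|\langle u,v\rangle\|^2\right)\le\prod_v\phi(\langle u,v\rangle)=\E_{\zeta_1}\ee(\langle u,\zeta_1\rangle).$$
The polynomial $\langle u,\zeta_1\rangle$ is affine in the remaining blocks, so we can repeat the step. This proves $(a)$. If $x$ is lazy, then $|\E_x\ee(f)|=\prod_j\phi(u_j)=\E_x\ee(\langle u,x\rangle)$, and $(b)$ follows in the same way. In $(c)$ we have $g=0$, and replacing $x_j$ by zero removes the factor $\phi(u_j)\in[0,1]$ from this product. The same holds in every block.
\end{proof}

The \emph{permanent} of an $m\times m\times m$ array $\zeta$ is
$$\per\zeta:=\sum_{\pi,\pi'}\prod_{i=1}^m\zeta_{i,\pi(i),\pi'(i)},$$
where $\pi,\pi'$ range over the permutations of $[m]$. Let $\Psi_m(\alpha):=\E\,\ee(\alpha\per\zeta)$, where the entries of $\zeta$ are independent and lazy. Our key tool is the following bound, which is proved in Section \ref{sec:key}.

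\begin{lemma}\label{key}
For every sufficiently large integer $m$ and every real $\alpha$ with $\|\alpha\|\ge2^{-m/4}$,
$$0\le\Psi_m(\alpha)\le\exp(-cm^{6/5}).$$
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Put $\psi(\theta):=\E\,\ee(\theta X)$. We will prove the following estimates.

\begin{lemma}\label{freq}
Let $C_0$ be a sufficiently large constant. Let $0\le\theta\le1/2$ and $t:=\theta\sigma$.
\begin{enumerate}[$(a)$]
\item If $t\le C_0h^2$, then $|\E\,\ee(tX^*)-\exp(-2\pi^2t^2)|=O(h^2n^{1-k/2})$.
\item If $C_0h^2\le t\le\exp(\log^7n)$, then $|\psi(\theta)|\le2\exp(-h)$.
\item If $t\ge\exp(\log^7n)$, then $|\psi(\theta)|\le\exp\left(-c(\log t/\log n)^{6/5}\right)\le t^{-2}$.
\end{enumerate}
\end{lemma}

By Fourier inversion, the supremum in Theorem \ref{main} is at most
$$2\int_0^{\sigma/2}\left|\E\,\ee(tX^*)-\exp(-2\pi^2t^2)\right|dt+2\int_{\sigma/2}^\infty\exp(-2\pi^2t^2)\,dt.$$
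The range in $(a)$ contributes $O(h^4n^{1-k/2})$, and everything else contributes $O(\exp(-\log^7n))$. So Lemma \ref{freq} implies the theorem.

Two parts of the proof use the same blocks, which we now define. Given $1\le d\le m$, fix $(k-2)$-sets $K_1,\dots,K_d$, called \emph{anchors}. In the matching case they are disjoint. In the cycle case, where $k-2\ge2$, they form in this order a $(k-2)$-uniform loose path if $d<m$, and a loose cycle if $d=m$. A vertex outside all anchors is \emph{free}. \emph{Row} $i$ is the set of edges $K_i\cup\{a,b\}$ with $a,b$ free.

A member of $\mathcal H$ has at most one edge containing $K_i$. Therefore $X$ is affine in the rows, and
\begin{equation}\label{top}
X^{\rm top}=\sum_P\xi_{e_1}\cdots\xi_{e_d}X_P,
\end{equation}
where $P=\{e_1,\dots,e_d\}$ has its edge $e_i$ in row $i$. The coefficients $X_P$ do not depend on any edge in the rows. Counting vertices shows that $N(P)=0$ unless the $2d$ free vertices of $P$ are distinct. If they are distinct, we call $P$ \emph{admissible}. An admissible $P$ is a piece when $d<m$, and has $X_P=1$ when $d=m$.

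\subsection{Low frequencies}

The variable $Z$ is a normalized sum of $\binom nk$ bounded iid variables. Hence $\E\,\ee(tZ)=\exp(-2\pi^2t^2)+O(t^3n^{-k/2})$. By Lemma \ref{moments}$(a)$,
$$|\E\,\ee(tX^*)-\E\,\ee(tZ)|\le2\pi t\|X^*-Z\|_2=O(tn^{1-k/2}).$$
This proves Lemma \ref{freq}$(a)$.

\subsection{Middle frequencies}\label{sec:middle}

Assume that $C_0h^2\le t\le\exp(\log^7n)$. Put $s:=h^4$ and $\beta:=\theta\mu_1$. The linear part of $\theta X$ in \eqref{expansion} is $\beta\sum_e(\xi_e-p)$, and $t\asymp\beta n^{k/2}$.

\vskip2mm

{\bf The case $\beta\le1/2$.} Since $C_0$ is large, we can choose a set $\mathcal E$ of $\lceil s/\beta^2\rceil$ possible edges. Let $R$ consist of the terms of $\theta X$ with $|S|\ge2$ and $S\cap\mathcal E\ne\emptyset$. By Lemma \ref{count}, the sum of the squares of its coefficients of degree $r\ge2$ is at most
$$|\mathcal E|\,n^{k(r-1)}\left(\beta C^rn^{(1-k)(r-1)}\right)^2\le2sC^{2r}n^{-(r-1)}\le n^{-r/4}.$$
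So $R$ is negligible. The function $g:=\theta X-R$ is the sum of $\beta\sum_{e\in\mathcal E}\xi_e$ and a function of the edges outside $\mathcal E$. If $|T|\le h^2$, then averaging first over $\mathcal E\setminus T$ gives
$$|\E[\ee(g)\chi_T]|\le\exp(-c\beta^2|\mathcal E\setminus T|)\le\exp(-cs).$$
Lemma \ref{taylor} now yields $|\psi(\theta)|\le2\exp(-h)$.

\vskip2mm

{\bf The case $\beta>1/2$: parameters.} Put $w:=s^6$, $\lambda:=\sqrt{\gamma w}$, and
$$\eta_j:=\theta\mu_j(2\lambda)^jn^{2-2k}.$$
We have $\eta_0\asymp\beta n^{1-k}$ and $\eta_0\le t$. Also, $\eta_{j+1}/\eta_j\asymp s^3n^{1-k}$ for $j\le m/2$. Let $d\ge0$ be the least index with $\eta_d\le s^{-3}$, and put $\eta:=\eta_d$. Then $d\le h$, and $\eta\ge cn^{1-k}$ whether $d=0$ or $d>0$. Consequently the integer $L:=\min\{\lfloor1/\eta\rfloor,\binom{\lfloor n/3\rfloor}{k-1}\}$ satisfies
\begin{equation}\label{L}
L\ge s^3,\qquad c\le\eta L\le1.
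\end{equation}

Fix $d$ anchors, and disjoint sets of free vertices
$$V_i=\{v_i(a,\varepsilon):a\in[w],\ \varepsilon=\pm1\},\qquad0\le i\le d.$$
For $1\le i\le d$ and $a,b\in[w]$, consider the vector in row $i$ which has the entry $\varepsilon\delta$ at the edge $K_i\cup\{v_{i-1}(a,\varepsilon),v_i(b,\delta)\}$, for $\varepsilon,\delta=\pm1$. Apply Lemma \ref{lazy}$(a)$ with these vectors, and denote the lazy coefficients by $M_i(a,b)$. We obtain $|\psi(\theta)|\le\E_M|\E_\xi\,\ee(f)|$, where by \eqref{top} and \eqref{expansion},
\begin{equation}\label{f}
f=\theta p^{m-d}\sum_S\tau^{|S|}F(S)\chi_S,\qquad F(S):=\sum_P\wt(P)N(P\cup S).
\end{equation}
Here $S$ ranges over the sets of edges outside the rows. The set $P$ ranges over all choices of the edges $e_i=K_i\cup\{v_{i-1}(a_i,\varepsilon_i),v_i(b_i,\delta_i)\}$, and $\wt(P):=\prod_i\varepsilon_i\delta_iM_i(a_i,b_i)$. If $d=0$ we simply take $f=\theta X$ and $F(S)=N(S)$.

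Fix a vector $z\in\mathbb R^w$. The $w$ coordinates of $z^{\mathsf T}M_i$ are independent, have variance $\gamma|z|_2^2$, and are subgaussian with parameter $|z|_2$. By Bernstein's inequality, $|z^{\mathsf T}M_i|_2^2$ lies within a factor $1\pm1/(2h)$ of $\lambda^2|z|_2^2$, except with probability $2\exp(-cw/h^2)$. Iterating, for fixed $z$ and $i\le j$,
\begin{equation}\label{norm}
\tfrac12\lambda^{j-i+1}|z|_2\le|z^{\mathsf T}M_i\cdots M_j|_2\le2\lambda^{j-i+1}|z|_2
\end{equation}
with probability at least $1-\exp(-s^2)$. Call $M=(M_1,\dots,M_d)$ \emph{typical} if, for all $i\le j$, every entry of $M_i\cdots M_j$ has absolute value at most $2\lambda^{j-i+1}$. Applying \eqref{norm} to the coordinate vectors shows that $M$ is typical with probability at least $1-\exp(-s)$.

\vskip2mm

{\bf The coefficients of $f$.} Let $1\le i<d$, and suppose that no edge of $S$ meets $V_i$. The edges $e_i$ and $e_{i+1}$ each choose a vertex of $V_i$. If the two vertices coincide, then $N(P\cup S)=0$. Otherwise, by symmetry, $N(P\cup S)$ does not depend on which two vertices they are. Furthermore,
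\begin{equation}\label{wire}
\sum_{\delta,\varepsilon=\pm1}\delta\varepsilon\,\mathbf 1[v_i(b,\delta)\ne v_i(a,\varepsilon)]=-2\cdot\mathbf 1[a=b].
\end{equation}
Thus summing over these two vertices multiplies the matrices $M_i$ and $M_{i+1}$ and contributes a factor $-2$.

Suppose that $d\ge1$, that $|S|=r\ge1$, and that the edges of $S$ meet exactly $j$ of the sets $V_1,\dots,V_{d-1}$. Then $j\le kr$. After summing as above over the other $d-1-j$ sets, $F(S)$ becomes a sum of $(2w)^{2j+2}$ terms. Each term is a product of $\pm2^{d-1-j}$, a number $N(P\cup S)$, and $j+1$ entries of products of consecutive matrices whose lengths add up to $d$. For typical $M$ this gives
$$|F(S)|\le(2w)^{2j+2}(2\lambda)^dN_d(Cn^{1-k})^r.$$
Therefore the coefficient of $\chi_S$ in $f$ has absolute value at most
\begin{equation}\label{coef}
\eta\,w^{Cr}n^{(1-k)(r-2)}.
\end{equation}
For $d=0$, this bound is immediate from Lemma \ref{count}.

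Choose two disjoint sets of $\lfloor n/3\rfloor$ free vertices outside $\bigcup_iV_i$. Let $\mathcal D$ be a family of $L$ subsets of size $k-1$ of the first set, and let $\mathcal D'$ be such a family in the second. Put
$$\mathcal E:=\{D\cup\{v\}:D\in\mathcal D,\ v\in V_0\},\qquad\mathcal E':=\{D'\cup\{v\}:D'\in\mathcal D',\ v\in V_d\}.$$
Let $R$ consist of the terms of \eqref{f} for which $|S|\ge3$ and $S$ contains an edge of $\mathcal E$ and an edge of $\mathcal E'$. There are at most $(2wL)^2n^{k(r-2)}$ such sets of size $r$. For typical $M$, by \eqref{L} and \eqref{coef}, the sum of the squares of their coefficients is at most $w^{Cr}n^{(2-k)(r-2)}\le n^{-r/4}$. Hence $R$ is negligible. We can write
$$f-R=Q+f_1+f_2,\qquad Q:=\theta p^{m-d-2}\sum_{e\in\mathcal E,\,e'\in\mathcal E'}F(\{e,e'\})(\xi_e-p)(\xi_{e'}-p),$$
where $f_1$ does not involve $\mathcal E$ and $f_2$ does not involve $\mathcal E'$. Let $B:=M_1\cdots M_d$, which is the identity matrix if $d=0$.

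\begin{claim}\label{kappa}
There is a number $\kappa\asymp N_dn^{2-2k}$, not depending on $M$, such that for all $D\in\mathcal D$, $D'\in\mathcal D'$ and $a,b\in[w]$,
$$\sum_{\varepsilon,\delta=\pm1}\varepsilon\delta\,F\left(\{D\cup\{v_0(a,\varepsilon)\},\,D'\cup\{v_d(b,\delta)\}\}\right)=(-2)^{d+1}\kappa B(a,b).$$
\end{claim}

\begin{proof}
Denote the two edges by $e$ and $e'$. First let $d\ge1$. For admissible $P$, let $x$ and $y$ indicate whether $e$ and $e'$, respectively, meet an edge of $P$. The number $N(P\cup\{e,e'\})$ depends only on $x,y$, and we call it $\nu_{xy}$. With $\kappa:=\nu_{00}-\nu_{10}-\nu_{01}+\nu_{11}$ we have
$$\nu_{xy}=\nu_{00}+x(\nu_{10}-\nu_{00})+y(\nu_{01}-\nu_{00})+xy\kappa.$$
Apply \eqref{wire} to $V_1,\dots,V_{d-1}$. Summation over the signs $\varepsilon_1$ and $\delta_d$ then cancels the first three terms. So $F(\{e,e'\})=(-2)^{d-1}\varepsilon\delta\kappa B(a,b)$, which gives the identity.

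If $d=0$, let $\nu_0$ and $\nu_1$ be the values of $N(\{e,e'\})$ for disjoint and for intersecting $e,e'$. By \eqref{wire}, the identity holds with $\kappa:=\nu_0-\nu_1$.

In the matching case $\kappa=N_{d+2}$. In the cycle case we check in the Appendix that $\kappa\asymp N_{d+2}$. Lemma \ref{count} completes the proof.
\end{proof}

{\bf Decoupling.} Put $\eta':=\theta p^{m-d-2}(-2)^{d+1}\kappa$, so that $|\eta'|\lambda^d\asymp\eta$. Fix $M$ and a set $T$ of at most $h^2$ edges. Choose $L':=\lceil L/2\rceil$ members of each of $\mathcal D,\mathcal D'$ whose edges in $\mathcal E\cup\mathcal E'$ all lie outside $T$. Let $x$ and $y$ be the two vectors of indicators of these edges, and condition on all other edges. Then $\chi_T$ is fixed, and $f-R$ is the sum of a function of $x$, a function of $y$, and the bilinear form $Q_1(x,y)$ which has the coefficients of $Q$. Two applications of the Cauchy--Schwarz inequality give
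$$|\E_{x,y}\,\ee(f-R)|^4\le\E\,\ee\left(Q_1(x-\tilde x,y-\tilde y)\right),$$
where $\tilde x,\tilde y$ are independent copies of $x,y$.

Condition on $\tilde x,\tilde y$, and apply Lemma \ref{lazy}$(a)$ to the blocks $x$ and $y$. In the first block, for each chosen $D$ and each $a\le s$, use the vector with the entry $\varepsilon$ at $D\cup\{v_0(a,\varepsilon)\}$. In the second block use the analogous vectors for all $b\le w$. By Claim \ref{kappa} and $\E|\chi_T|\le1$, we obtain
$$|\E_\xi[\ee(f-R)\chi_T]|^4\le\Phi(M):=\E_z\prod_{b=1}^w\phi\left(\eta'(z^{\mathsf T}B)_b\right)^{L'}.$$
Here $z_1,\dots,z_s$ are independent sums of $L'$ lazy variables each, and $z_a=0$ for $a>s$.

We estimate the average of $\Phi(M)$ over all $M$. Each of $z_1,\dots,z_s$ satisfies $z_a^2\ge cL$ with probability at least $c$, by the Paley--Zygmund inequality. It satisfies $z_a^2\le sL$ with probability at least $1-2\exp(-s/2)$, by Hoeffding's inequality. Thus $csL\le|z|_2^2\le s^2L$ with probability at least $1-\exp(-cs)$. By \eqref{norm} and \eqref{L}, with probability at least $1-\exp(-cs)$ over $z$ and $M$,
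$$\frac{cs}L\le|\eta'z^{\mathsf T}B|_2^2\le\frac{Cs^2}L\le\frac14.$$
On this event all coordinates of $\eta'z^{\mathsf T}B$ lie in $[-1/2,1/2]$, so \eqref{phi} bounds the product by $\exp(-cs)$. Hence $\E\Phi(M)\le\exp(-cs)$. Applying Lemma \ref{taylor} for typical $M$, and recalling that $s=h^4$, we conclude that
$$|\psi(\theta)|\le\exp(-s)+\exp(-h)+\exp(h^3)\,(\E\Phi(M))^{1/4}\le2\exp(-h).$$
This proves Lemma \ref{freq}$(b)$.

\subsection{High frequencies}

Assume that $t\ge\exp(\log^7n)$. By Lemma \ref{count}, $\mu_j\le n^k\mu_{j+1}$ for all $j<m$. In particular, $t\le\theta\mu\le n^{km}$.

First suppose that $\theta\ge2^{-m/4}$. Use $m$ anchors, and split the $2m$ free vertices into two $m$-sets $A$ and $B$. Apply Lemma \ref{lazy}$(a)$ with the coordinate vectors. Then use Lemma \ref{lazy}$(c)$ to keep only the edges with one free vertex in $A$ and one in $B$. The form \eqref{top} becomes the permanent of a lazy array. Hence $|\psi(\theta)|\le\Psi_m(\theta)\le\exp(-cm^{6/5})$, as required.

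Now suppose that $\theta<2^{-m/4}$. Let $d$ be the least index with $\theta\mu_d\le2^{-d/8}$. It exists because $\mu_m=1$, and it is positive because $\theta\mu>1$. Thus
\begin{equation}\label{level}
n^{-k}2^{-d/8}\le\theta\mu_d\le2^{-d/8}.
\end{equation}
It follows that $t\le\theta\mu\le n^{kd}$ and $n^{k(m-d)}\ge\mu_d\ge n^{-k}2^{m/8}$. Therefore
\begin{equation}\label{dsize}
d\ge\frac{\log t}{k\log n}\ge\frac{\log^6n}k,\qquad m-d\ge\frac{cm}{\log n}.
\end{equation}
We use $d$ anchors. Observe that for admissible $P$, the polynomial $X_P$ depends only on the vertex set of $P$ and on the edges $e_1,e_d$. Indeed, it counts the perfect matchings of the remaining vertices, or the loose paths through them which join the two end edges of $P$.

\begin{claim}\label{pool}
With probability at least $1-2\exp(-d^{6/5})$ over the edges outside the rows, there is a set $U$ of $2d$ free vertices such that every admissible $P$ whose set of free vertices is $U$ satisfies
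$$2^{-d/20}\mu_d\le X_P\le2^{d/20}\mu_d.$$
\end{claim}

\begin{proof}
There are at most $2^nn^4$ distinct polynomials $X_P$. By Lemma \ref{moments}$(b)$ and \eqref{dsize}, the upper bound holds for all of them, except with probability
$$2^nn^4(C2^{-d/20})^{m-d}\le\exp(-d^{6/5}).$$
For a fixed $U$, the lower bound fails with probability at most $Cn^4\exp(-c(m-d)^{k-2})$. This is at most $\exp(-d^{6/5})$ if $k\ge4$, and also if $d\le m^{2/3}$.

It remains to consider matchings with $k=3$ and $d>m^{2/3}$. Put $\delta:=d/(100m)$. By Chernoff's bound, every set of $u\ge2d$ free vertices spans at least $(1-\delta)p\binom u3$ edges, except with probability
$$2^n\exp(-c\delta^2d^3)\le2^n\exp(-cd^2)\le\exp(-d^{6/5}).$$
On this event, count the matchings of size $m-d$ on the $n-d$ free vertices by choosing their edges one at a time. Their number is at least $(1-\delta)^m\ge2^{-d/20}$ times its expectation. This number is also the sum of the values $X_P$ over all choices of the uncovered $2d$-set $U$, with one $P$ for each $U$. So some $U$ satisfies the lower bound.
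\end{proof}

Apply Lemma \ref{lazy}$(a)$ with the coordinate vectors, and condition on an outcome of the edges outside the rows as in Claim \ref{pool}. Split $U$ into two $d$-sets $A$ and $B$, and split these into nearly equal halves $A_1,A_2$ and $B_1,B_2$. By Lemma \ref{lazy}$(c)$, we may restrict the free pairs of row $1$ to $A_1\times B_1$, those of row $d$ to $A_2\times B_2$, and those of the other rows to $A\times B$. Every admissible $P$ which survives uses all of $U$.

Expose rows $1$ and $d$. With probability at least $1-2\exp(-cd^2)$, each has an entry equal to $1$, say at the edges $e_1$ and $e_d$. In the other rows, replace by zero all entries which use one of the four free vertices of $e_1,e_d$. This is again allowed by Lemma \ref{lazy}$(c)$. Every surviving $P$ must now contain $e_1$ and $e_d$, so all of them have the same value of $X_P$. The resulting form is $\alpha$ times the permanent of a lazy array of size $d-2$, where $\alpha:=\theta X_P$. By \eqref{level}, \eqref{dsize} and Claim \ref{pool}, we have $2^{-d/5}\le\alpha\le1/2$. Lemma \ref{key} applies, and gives
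$$|\psi(\theta)|\le2\exp(-d^{6/5})+2\exp(-cd^2)+\exp(-c(d-2)^{6/5}).$$
Together with \eqref{dsize}, this proves Lemma \ref{freq}$(c)$ and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Corollary \ref{arith}}\label{sec:arith}

\begin{proof}
For $(a)$, Fourier inversion modulo $q$ gives
$$|q\Pr[X\equiv a\bmod q]-1|\le2\sum_{1\le j\le q/2}|\psi(j/q)|.$$
The frequency $j/q$ has $t=j\sigma/q\ge j\log^{17}n\ge C_0h^2$. By Lemma \ref{freq}$(b),(c)$, the sum is at most $2\exp(\log^7n-h)+\sum_{j\ge1}(j\log^{17}n)^{-2}=o(1)$.

For $(b)$, note that $\log\mu\asymp n\log n$. Lemma \ref{moments}$(a)$ gives $\|X^*\|_{20}=O(1)$, so $\Pr[|X^*|>n^{1/10}]=O(n^{-2})$. Divide the range $|x-\mu|\le n^{1/10}\sigma$ into intervals of length $(1+o(1))\sigma/n$. The prime number theorem holds with the error term $O(x\exp(-c\sqrt{\log x}))$, and $\sigma/\mu\asymp n^{1-k/2}$. Hence each interval contains $(1+o(1))\sigma/(n\log\mu)$ primes. Now sum Theorem \ref{main} over these primes. The main terms give $(1+o(1))/\log\mu$, and the errors give $O(n^{1/10-1/2}\log^{32}n/\log\mu)$.
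\end{proof}

\section{Proof of Theorem \ref{lil}}\label{sec:lil}

\begin{proof}
As in \cite{FMV}, we compare $X_n^*$ with the normalized number of edges $Z_n$. The difference is that we use a sixth moment in place of the second. By Lemma \ref{moments}$(a)$ with $k=3$, we have $\Pr[|X_n^*-Z_n|>1]=O(n^{-3})$. By the Borel--Cantelli lemma, almost surely $|X_n^*-Z_n|\le1$ for all large $n$.

Order the triples of $\mathbb N$ by their largest element. Then $Z_n$ is the normalized partial sum of the iid variables $\chi_e$ at time $\binom n3$. Consecutive times with even $n$ differ by $O(n^2)$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely the partial sums move by $O(n\log n)=o(n^{3/2})$ between them. The classical LIL therefore gives $\limsup Z_n/\sqrt{2\log\log n}=1$ almost surely along the even integers, and the theorem follows.
\end{proof}

\section{Estimates for three-dimensional permanents}\label{sec:key}

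In this section we prove Lemma \ref{key}, and $m$ denotes an arbitrary large integer. We regard the array as a complete $3$-partite hypergraph with parts $U_1,U_2,U_3$ and lazy edge weights. The permanent is the total weight of the perfect matchings.

We use two operations. To \emph{expose} an edge is to condition on its weight. To \emph{delete} an unexposed edge is to replace its weight by zero. Exposing preserves the characteristic function on average. By Lemma \ref{lazy}$(c)$, deleting does not decrease it, provided that the current polynomial is multilinear in the unexposed weights. The deleted edges may be chosen after looking at the exposed ones.

\subsection{Three preliminary bounds}

\begin{lemma}\label{double}
For large $j$ we have $\Psi_j(\alpha)\le\exp(-cj^2)+\Psi_{j-2}(2\alpha)$.
\end{lemma}

\begin{proof}
Expose the edges at two vertices of $U_1$, and choose $\lfloor j/2\rfloor$ disjoint pairs in each of $U_2,U_3$. This gives $\lfloor j/2\rfloor^2$ edge-disjoint $2\times2\times2$ boxes. Each has permanent $2$ with probability at least $c$, independently. If one of them does, delete all unexposed edges at its vertices. The permanent becomes twice that of the array outside the box.
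\end{proof}

\begin{lemma}\label{dominate}
There is a constant $\gamma'\in(0,\gamma]$ such that $0\le\Psi_j(x)\le\phi'(x)$ for all $j\ge1$ and all $x$, where $\phi'$ denotes the characteristic function of a $\gamma'$-lazy variable.
\end{lemma}

\begin{proof}
Put $\varepsilon_j:=(1-\gamma)^{j^2}$. For $j\ge2$, expose the edges at one vertex. With probability $1-\varepsilon_j$ one of them has weight $\pm1$, and we delete all unexposed edges which meet it. This shows that $1-\Psi_j\ge(1-\varepsilon_j)(1-\Psi_{j-1})$. Since $\Psi_1=\phi$, we can take $\gamma':=\prod_{j\ge1}(1-\varepsilon_j)$.
\end{proof}

\begin{lemma}\label{trace}
Let $M_1,M_2,M_3$ be $G\times G$ matrices with independent $\gamma'$-lazy entries, where $G$ is large. If $\|\alpha\|\ge1/4$, then $\E\,\ee(\alpha\tr(M_1M_2M_3))\le\exp(-cG^2)$.
\end{lemma}

\begin{proof}
We use a version of Lindsey's lemma on inner products (see \cite{CG}). Consider the operator $(\mathcal Kf)(z):=\E_y[f(y)\ee(\alpha yz)]$ on $L^2$ of the $\gamma'$-lazy distribution. Its Hilbert--Schmidt norm is $1$, and its rank is at least $2$ because $\ee(\alpha)\ne1$. By compactness, its operator norm is at most a constant $\rho<1$ for all $\|\alpha\|\ge1/4$. So $\mathcal K^{\otimes G}$ has norm at most $\rho^G$.

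Let $z_1,\dots,z_G$ be the columns of $M_1$, and let $y$ be an independent $\gamma'$-lazy vector. Put
$$f_j(y):=\prod_{i\le j}\phi'(\alpha\langle y,z_i\rangle),\qquad b_j:=\E_yf_j(y).$$
Given $M_1$, the trace is a sum of $G$ independent copies of $y^{\mathsf T}M_1y'$, where $y'$ is an independent copy of $y$. Hence the expectation in the lemma equals $\E[b_G^{\,G}]$. The sequence $b_j$ is nonincreasing, and
$$\frac{b_{j+1}}{b_j}=1-\gamma'+\gamma'\operatorname{Re}\left(\mathcal K^{\otimes G}(f_j/b_j)\right)(z_{j+1}).$$
Call step $j$ bad if $b_j\ge\rho^G$ and $b_{j+1}>(1-\gamma'/2)b_j$. We have $\|f_j/b_j\|_2^2\le1/b_j$. By Markov's inequality, a step is bad with conditional probability at most $4\rho^G$, given the previous columns. So the probability of having at least $G/2$ bad steps is at most $2^G(4\rho^G)^{G/2}$. Otherwise $b_G\le\max\{\rho^G,(1-\gamma'/2)^{G/2}\}$, and the lemma follows.
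\end{proof}

\subsection{Proof of Lemma \ref{key}}

Nonnegativity follows from Lemma \ref{lazy}$(c)$. If $\|\alpha\|<1/4$, then $\|2\alpha\|=2\|\alpha\|$. So at most $m/4$ applications of Lemma \ref{double} lead to an array of size at least $m/2$ and to a frequency of norm at least $1/4$, at an additive cost of $m\exp(-cm^2)$. We may therefore assume that $\|\alpha\|\ge1/4$. Put
$$u:=\lceil m^{2/5}\rceil,\qquad r:=2u,\qquad G:=\left\lfloor\frac m{100r}\right\rfloor.$$
Both $u^3$ and $G^2$ are of order $m^{6/5}$. We will reduce the permanent to the trace in Lemma \ref{trace}. The reduction uses gadgets, in the spirit of Valiant \cite{Valiant}, which we have to find in the random array.

\vskip2mm

{\bf Switches and selectors.} A \emph{switch} consists of two disjoint pairs of vertices in the same part. It has two states, and in each state it covers one of the two pairs. A \emph{configuration} of a weighted hypergraph with switches is a choice of a state for each switch, together with a set of edges, such that every vertex is covered exactly once. Its weight is the product of the weights of its edges. We write $\Pi$ for the total weight of all configurations. Initially there are no switches and $\Pi=\per\zeta$.

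In each of the three parts, reserve $(2G+1)r$ vertices
$$x_{g,j},\quad y_{g,j},\quad z_j\qquad(g\in[G],\ j\in\mathbb Z/r\mathbb Z).$$
The vertices $y_{g,j}$ are called \emph{ports}, and the vertices which are not reserved are called \emph{ordinary}. The \emph{selector} of this part consists of $Gr$ switches. Switch $(g,j)$ covers $\{z_j,x_{g,j}\}$ in its first state and $\{y_{g,j},x_{g,j+1}\}$ in its second.

Suppose that all these switches are present, and that all edges at the vertices $x_{g,j},z_j$ have been deleted. Since each $x_{g,j}$ is covered exactly once, the switches with a given $g$ are all in the same state. Since each $z_j$ is covered exactly once, this is the first state for exactly one $g$. Thus the selector has exactly $G$ valid states. In state $g$, the reserved vertices left for the edges are precisely $y_{g,1},\dots,y_{g,r}$.

\vskip2mm

{\bf Building the selectors.} We work in three stages, with
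$$(I,A,B)=(U_1,U_2,U_3),\quad(U_1,U_3,U_2),\quad(U_2,U_3,U_1).$$
In each stage we build the selector in $B$, and then delete all edges at its vertices $x_{g,j},z_j$. A stage consists of rounds. In each round we try to create the next switch, say with the pairs $\{b_1,b_2\}$ and $\{b_1',b_2'\}$. We will see that every part always retains at least $m/2$ ordinary vertices.

Take two ordinary vertices $v,v'\in I$. Among the ordinary vertices of $A$, choose $\lfloor m/8\rfloor$ \emph{test pairs} and $\lfloor m/8\rfloor$ \emph{spare pairs}, all disjoint. Choose also $\lfloor m/8\rfloor$ disjoint spare pairs of ordinary vertices of $B$. Delete all edges at $v,v'$, except for the following, which we expose:
\begin{itemize}
\item the four edges $vab_1$, $v'a'b_2$, $va'b_1'$, $v'ab_2'$ for each test pair $(a,a')$;
\item the edges of each $2\times2\times2$ box formed by $\{v,v'\}$, a spare pair in $A$, and a spare pair in $B$.
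\end{itemize}
None of these edges has been exposed or deleted earlier. There are three possible outcomes.
\begin{enumerate}[$(i)$]
\item Some test pair $(a,a')$ has all four weights equal to $1$. Delete all unexposed edges at $a,a'$. These two vertices must now be covered either by $vab_1,v'a'b_2$ or by $va'b_1',v'ab_2'$. Hence $\Pi$ is unchanged if we remove $v,v',a,a'$ and add the desired switch.
\item Outcome $(i)$ does not occur, but one of the boxes has permanent $1$. Delete all unexposed edges at its vertices. Then $\Pi$ is unchanged if we remove the six vertices of the box. We call the round \emph{wasted}, and try again to create the same switch.
\item Neither of these occurs. We abort.
\end{enumerate}
We also abort if the total number of wasted rounds exceeds $m/10$. There are thus at most $3Gr+m/10+1$ rounds. Each removes at most two ordinary vertices from each part, so at least $m/2$ remain. Given the past, outcome $(i)$ fails with probability at most $\exp(-cm)$, and outcome $(iii)$ has probability at most $\exp(-cm^2)$. Therefore we abort with probability at most
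\begin{equation}\label{abort}
2^m\exp(-cm)^{m/10}+m\exp(-cm^2)=\exp(-\Omega(m^2)).
\end{equation}

We must check that $\Pi$ is multilinear whenever we delete. In the first two stages $I$ has no switches, and there is one block for each remaining vertex of $I$ whose edges are unexposed. In the third stage $I$ has a complete selector. There is then one block for each unexposed ordinary vertex of $I$, and for each $j$ there is one block consisting of all edges at the ports $y_{1,j},\dots,y_{G,j}$ of $I$. In either case, every configuration uses exactly one edge from each block.

\vskip2mm

{\bf The trace.} Assume that we did not abort. The three parts have the same number of ordinary vertices left, since each lost $4Gr$ of them in successful rounds and two in each wasted round. All remaining edges among ordinary vertices and ports have independent lazy weights.

Index the parts by $\ell\in\mathbb Z/3\mathbb Z$. For each $g$, split the $r$ ports $y_{g,j}$ of $U_\ell$ into two $u$-sets $Y^+_{\ell,g}$ and $Y^-_{\ell,g}$. Call an edge \emph{inner} if its three vertices are ordinary. Call it \emph{outer} if, for some $\ell$, it consists of an ordinary vertex of $U_\ell$, a vertex of $\bigcup_gY^+_{\ell+1,g}$, and a vertex of $\bigcup_gY^-_{\ell+2,g}$. Delete all other edges.

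In any configuration, the outer edges cover exactly $u$ ordinary vertices of each part. Denote these sets of vertices by $S=(S_1,S_2,S_3)$. Summing over the states of the three selectors gives
\begin{equation}\label{Pi}
\Pi=\sum_SJ_S\tr\left(M_1^SM_2^SM_3^S\right).
\end{equation}
Here $J_S$ is the permanent of the inner array on the ordinary vertices outside $S$, and $M_\ell^S(g,g')$ is the permanent of the array on $S_\ell\times Y^+_{\ell+1,g}\times Y^-_{\ell+2,g'}$. For fixed $S$, these $3G^2$ entries are independent and have the characteristic function $\Psi_u$.

It remains to find a useful coefficient in \eqref{Pi}. We do this by growing a minor one step at a time, as Tao and Vu \cite{TV} did for matrices.

\begin{claim}\label{grow}
With probability at least $1-\exp(-cu^3)$ over the inner edges, some $S$ satisfies $\|\alpha J_S\|\ge1/4$.
\end{claim}

\begin{proof}
If $\|y\|\ge1/4$, then for every real $x$, one of $x-y,x,x+y$ has norm at least $1/4$. Otherwise their representatives $x_-,x_0,x_+\in(-1/4,1/4)$ would satisfy $x_-+x_+=2x_0$, and hence $\|y\|\le|x_+-x_-|/2<1/4$.

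We grow a set $W$ of ordinary vertices, with the same number in each part, whose inner permanent satisfies $\|\alpha\per(W)\|\ge1/4$. We start with $W=\emptyset$, whose permanent is $1$. In one trial, take an unexposed inner edge $e$ disjoint from $W$. Expose all other edges inside $W\cup e$, and then expose $e$. We have $\per(W\cup e)=\zeta_e\per(W)+x$, where $x$ does not depend on $\zeta_e$. By the first paragraph, $\|\alpha\per(W\cup e)\|\ge1/4$ with conditional probability at least $\gamma/2$. In that case we replace $W$ by $W\cup e$.

We stop when exactly $u$ ordinary vertices of each part lie outside $W$. Until then, more than $u^3$ inner edges are disjoint from $W$, and the only exposed ones among them are the edges $e$ of earlier trials. So we can continue for $u^3$ trials, unless we stop earlier. At most $m=o(u^3)$ successes are needed, and Chernoff's bound proves the claim.
\end{proof}

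Condition on the inner edges, fix such an $S$, and put $\alpha':=\alpha J_S$. The outer edges at the vertices of $S$ form $3u$ blocks, one for each vertex. The polynomial \eqref{Pi} is affine in these blocks, and its top part is the term indexed by $S$. By Lemma \ref{lazy}$(b)$,
$$|\E\,\ee(\alpha\Pi)|\le\E\,\ee\left(\alpha'\tr(M_1^SM_2^SM_3^S)\right).$$
Averaging the right hand side over one of the three matrices gives a product of values of $\Psi_u$. So, by Lemma \ref{dominate}, it does not decrease if we replace the matrices, one at a time, by matrices with independent $\gamma'$-lazy entries. Lemma \ref{trace} then bounds it by $\exp(-cG^2)$. Together with \eqref{abort} and Claim \ref{grow}, this yields
$$\Psi_m(\alpha)\le\exp(-cm^2)+\exp(-cu^3)+\exp(-cG^2)=\exp(-\Omega(m^{6/5})),$$
which proves the lemma. \qed

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{count}.} In the matching case $N_d=(kj)!/(j!\,(k!)^j)$ with $j=m-d$, and $N(P\cup S)$ is either $0$ or $N_{d+r}$.

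In the cycle case, a nonempty proper subset $R$ of a loose Hamilton cycle is a union of vertex-disjoint loose paths. If it has $m-j$ edges and $\ell$ paths, then $\ell\le j$ and
\begin{equation}\label{paths}
N(R)=\frac{\omega_1\cdots\omega_\ell}2\cdot(j-1)_{\ell-1}\cdot\frac{((k-1)j-\ell)!}{((k-2)!)^j}.
\end{equation}
Here $\omega_i=k(k-1)$ if path $i$ is a single edge, and $\omega_i=2(k-1)^2$ otherwise. To see this, count oriented cycles. There are $\omega_i$ choices of the vertices at which the cycle enters and leaves path $i$. There are $(\ell-1)!$ cyclic orders of the paths, and $\binom{j-1}{\ell-1}$ ways to distribute the $j$ new edges among the gaps. Finally we place the $(k-1)j-\ell$ unused vertices, ignoring the order of the $k-2$ vertices of degree one in each new edge.

In both cases these formulas give $N_d/N_{d+1}\asymp(m-d)^{k-1}$; for $d=0$ we use $N_0/N_1=\binom nk/m$. They also give $N(P\cup S)\le C^rN_{d+r}$, since $\ell\le r+1$ and $(j-1)_{\ell-1}((k-1)j-\ell)!\le((k-1)j-1)!$. We may assume that $r\le m-d$. Then
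$$\frac{N_{d+r}}{N_d}\le C^r\left((m-d)_r\right)^{1-k},$$
and the inequality $(a)_r\ge a^r\exp(-r)$ completes the proof.

\vskip2mm

\noindent\textbf{The size of $\kappa$ in Claim \ref{kappa}.} Consider the cycle case, and recall that $k\ge4$ and $d\le h$. By \eqref{paths}, each of the numbers $\nu_{xy},\nu_0,\nu_1$ is of order $N_{d+2}$. Attaching an isolated edge to the end of another path reduces $\ell$ by one, which multiplies the product of the last two factors of \eqref{paths} by $k-1+o(1)$. Taking the $\omega_i$ into account, $N(R)$ is multiplied by $1/k+o(1)$ if the other path has at least two edges, and by $2(k-1)/k^2+o(1)$ if it has one. Both ratios are at most $3/8+o(1)$. Hence $\kappa\ge\nu_{00}/5$ if $d\ge1$, and $\kappa\ge\nu_0/2$ if $d=0$. It follows that $\kappa\asymp N_{d+2}$.

\vskip2mm

\noindent\textbf{Proof of Lemma \ref{moments}.} Put $j:=m-d$. The sum of $N(P\cup S)/N_d$ over the sets $S$ of $r$ edges not in $P$ is $\binom jr$. So Lemma \ref{count} gives
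\begin{equation}\label{weight}
\sum_{|S|=r,\ S\cap P=\emptyset}\left(\frac{N(P\cup S)}{N_d}\right)^2\le\frac{(Cj^{2-k})^r}{r!}.
\end{equation}
By \eqref{expansion} and Theorem \ref{hyper}, $\|X_P/\mu_d-1\|_q^2\le\exp(Cqj^{2-k})-1$ for $q\ge2$. For $q=j$ this is $O(1)$, and Markov's inequality gives the first bound in $(b)$. For $q=cj^{k-2}$ with $c$ small it is at most $1/16$, so $\Pr[X_P\le\mu_d/2]\le2^{-q}$. This is the second bound in $(b)$, which is trivial if $q<2$.

For $(a)$, write $X=\mu+\sigma'Z+R$, where $R$ consists of the terms of degree at least two in \eqref{expansion}. Then $\sigma'^2=\binom nkp(1-p)\mu_1^2\asymp\mu^2n^{2-k}$. By \eqref{weight} and Theorem \ref{hyper}, $\|R\|_q=O_q(\mu n^{2-k})$. Since $\sigma^2=\sigma'^2+\|R\|_2^2$, all assertions of $(a)$ follow.

\vskip2mm

\noindent\textbf{Proof of Lemma \ref{taylor}.} Let $R'$ be the part of $R$ of degree at most $h$. Then $\|R-R'\|_2\le n^{-h/8}$, and Theorem \ref{hyper} gives
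$$\|R'\|_{2h}^2\le\sum_{r\ge1}(Chn^{-1/4})^r\le n^{-1/5}.$$
Let $W:=\sum_{j<h}(2\pi iR')^j/j!$. By Taylor's theorem,
$$\E|\ee(R)-W|\le2\pi n^{-h/8}+(2\pi n^{-1/10})^h\le\exp(-h).$$
The polynomial $W$ has degree at most $h^2$, and $\|W\|_2\le2$. So it is a linear combination of at most $n^{kh^2}$ functions $\chi_T$ with $|T|\le h^2$, with coefficients of absolute value at most $2$. Since $2n^{kh^2}\le\exp(h^3)$, the lemma follows.

\end{document}
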